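\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{unlabeledthm}{Theorem}
\newtheorem*{unlabeledconj}{Conjecture}
\newtheorem{question}{Question}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Ss{\mathcal{S}}
\def\Imm{\operatorname{Im}}
\def\wt{\operatorname{wt}}
\def\one{\mathbf{1}}

\title{\bf Frozen minimum decycling sets of de Bruijn graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum decycling set of the de Bruijn graph is a choice of one word from each conjugacy class of words of length $k$ such that every infinite word contains a chosen word. Mar\c{c}ais, DeBlasio and Kingsford conjectured that any two such sets are connected by two local operations, called F-moves and I-moves. We show that the conjecture is false over every alphabet with at least two letters. With four or more letters it fails for all $k \geq 17$, and with two or three letters it fails for all large composite $k$. In both cases the number of connected components is doubly exponential in $k$.
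\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{mykkeltveit}, Mykkeltveit proved a conjecture of Golomb \cite{golomb} on the number of vertices that must be deleted from a de Bruijn graph to destroy all of its cycles. The sets attaining this minimum have since found a use in the design of sampling methods for DNA sequences \cite{orenstein, pellow, mdk}. Let $\Sigma = \{0,1,\ldots,\sigma-1\}$ with $\sigma \geq 2$, and call a word in $\Sigma^k$ a \emph{$k$-mer}. The \emph{de Bruijn graph} has the $k$-mers as vertices, with an arc $af \to fb$ for all $a,b \in \Sigma$ and $f \in \Sigma^{k-1}$. Its closed walks of length $n$ correspond to \emph{cyclic words} $Z$ of length $n$, whose factors we read cyclically, going around more than once if necessary. For $M \subseteq \Sigma^k$, the \emph{hitting number} $H_M(Z)$ is the number of the $n$ positions of $Z$ at which a word of $M$ begins. The set $M$ is \emph{decycling}, or \emph{unavoidable}, if $H_M(Z) \geq 1$ for every $Z$.

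The rotations of a $k$-mer make up its \emph{conjugacy class}, or just its \emph{class}. Each class is a cycle of the de Bruijn graph, so a decycling set has a word in every class. Mykkeltveit's theorem says that there is a decycling set with exactly one word in every class. These are the \emph{minimum decycling sets}, or MDSs. Mykkeltveit selected the rotations by means of roots of unity, and Champarnaud, Hansel and Perrin \cite{chp} later gave a second construction based on Lyndon words.

There are usually many other MDSs, and Mar\c{c}ais, DeBlasio and Kingsford \cite{mdk} proposed a way to find all of them. Let $M$ be an MDS, let $f \in \Sigma^{k-1}$, and let $C \subseteq \Sigma$ be nonempty. Suppose that $af \in M$ for $a \in C$ and $fa \in M$ for $a \notin C$. Then replacing $af$ by $fa$ for every $a \in C$ produces another MDS. This operation is an \emph{F-move}, after Fredricksen \cite{fredricksen}, if $C = \Sigma$, and it is an \emph{I-move} otherwise. For example, if $\sigma = 2$ and $k = 4$ then
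\[
M = \{0000,\ 0001,\ 1001,\ 0101,\ 1011,\ 1111\}
\]
is an MDS, and the I-move with $f = 101$ and $C = \{0\}$ replaces $0101$ by $1010$. This raises the hitting number of the cyclic word $001101$ from $1$ to $2$. An F-move, by contrast, never changes a hitting number.

Let $G(\sigma,k)$ be the undirected graph whose vertices are the MDSs, with an edge for each F-move and each I-move. The following is Conjecture 1 of \cite{mdk}, where it is stated in terms of the graph obtained by contracting the F-moves.

\begin{unlabeledconj}
The graph $G(\sigma,k)$ is connected. Equivalently, every MDS can be reached from Mykkeltveit's set by F-moves and I-moves.
\end{unlabeledconj}

The conjecture was confirmed in \cite{mdk} by exhaustive search for $\sigma = 2$ and $k \leq 7$. It is the basis of the method given there for enumerating MDSs and for searching among them for good sampling schemes. We know of no further progress on it. Our main result, which combines Corollary \ref{cor:dna} and Theorem \ref{thm:binary} below, is that it fails over every alphabet.

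\begin{unlabeledthm}
The graph $G(\sigma,k)$ has at least $2^{2^{N-14}}$ connected components in each of the following cases.
\begin{enumerate}[(i)]
\item $\sigma \geq 4$, $k \geq 17$ and $N = k-3$.
\item $\sigma \geq 2$, $k = rL$ for integers $r \geq 2$ and $L$, and $N = r\left(\lfloor (L-1)/5 \rfloor - 3\right) \geq 14$.
\end{enumerate}
In particular, $G(\sigma,k)$ is disconnected for every $\sigma \geq 2$ if $k \geq 102$ is even or if $k \geq 531$ is composite.
\end{unlabeledthm}

Case (i) includes the DNA alphabet with values of $k$ that occur in practice, such as $21$ and $31$. Since there are only $2^{\sigma^k}$ sets of $k$-mers, the number of components cannot grow faster than doubly exponentially. We do not treat small $k$, or prime $k$ when $\sigma \leq 3$.

In Section \ref{sec:frozen} we give a condition on a family of cyclic words which prevents any move from changing their hitting numbers. In Section \ref{sec:seven} we construct a weighting of the binary words of length seven, which is the heart of the counterexample. In Section \ref{sec:proof} we turn this weighting into MDSs and use a weighted form of Mykkeltveit's argument to prove case (i). In Section \ref{sec:binary} we adapt the construction of Champarnaud, Hansel and Perrin to prove case (ii). Section \ref{sec:end} lists some questions that remain.

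\section{Frozen families}\label{sec:frozen}

A move cannot lower a hitting number that is already equal to $1$. Cycles with hitting number $1$ are used for this reason in \cite{mdk} to decide which I-moves are available. We will arrange for such cycles to protect one another, so that their hitting numbers cannot go up either.

Call a set $\Ss$ of cyclic words \emph{reversible} if, whenever $afb$ is a factor of a member of $\Ss$ with $a,b \in \Sigma$ and $f \in \Sigma^{k-1}$, the word $bfa$ is also a factor of a member of $\Ss$.

\begin{lemma}\label{lemma:frozen}
Let $\Ss$ be reversible, and let $M$ be an MDS with $H_M(Z) = 1$ for all $Z \in \Ss$. Then $H_{M'}(Z) = 1$ for all $Z \in \Ss$ and all $M'$ in the component of $G(\sigma,k)$ that contains $M$.
\end{lemma}

\begin{proof}
We may assume that $M'$ is adjacent to $M$. Then the indicator functions of the two sets satisfy
\[
\one_{M'} - \one_M = \varepsilon \sum_{a \in C} \left( \one_{\{fa\}} - \one_{\{af\}} \right)
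\]
for some $f \in \Sigma^{k-1}$, some $C \subseteq \Sigma$ and a sign $\varepsilon$.

A member of $\Ss$ contains $f$ at most once. Otherwise we could cut it at two occurrences of $f$ into two closed walks, each of which meets $M$, and its hitting number would be at least $2$. If $Z \in \Ss$ does not contain $f$ then $H_{M'}(Z) = H_M(Z)$. If it contains $f$ inside the factor $afb$, then $H_{M'}(Z) = 1 + d$, where $d = \varepsilon(\one_C(b) - \one_C(a))$. Some $Z' \in \Ss$ contains $bfa$, and $H_{M'}(Z') = 1 - d$. Both numbers are positive because $M'$ is decycling, so $d = 0$.
\end{proof}

In this situation we say that $\Ss$ is \emph{frozen} for $M$. To separate $M$ from another MDS, it is enough to find a member of a frozen family that the other set hits twice.

\section{Words of length seven}\label{sec:seven}

All words in this section are binary. Put $U = 1000$ and
\[
A = 0\,U\,00, \qquad A' = 000\,U, \qquad B = U\,111, \qquad B' = 11\,U\,1.
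\]
These words have length $7$. The word $A'$ is a rotation of $A$, and $B'$ is a rotation of $B$. Define $\gamma : \{0,1\}^7 \to \Z$ by
\[
\gamma(A) = \gamma(B) = 1, \qquad \gamma(A') = \gamma(B') = -1,
\]
with $\gamma = 0$ on all other words. For a cyclic word $W$, let $\Gamma(W)$ be the sum of $\gamma$ over the factors of length $7$ of $W$, one for each position. This section is devoted to the following properties of $\Gamma$.

\begin{thm}\label{thm:seven}
\leavevmode
\begin{enumerate}[(a)]
\item If $W$ has length $7$ then $\Gamma(W) = 0$.
\item If $W$ has length $7n$ then $\Gamma(W) \leq n-1$.
\item Every word of length $7$ is a factor of a cyclic word $W$ of length $14$ with $\Gamma(W) = 1$.
\end{enumerate}
\end{thm}

Part (a) is immediate, since a cyclic word of length $7$ contains $A$ as often as $A'$ and $B$ as often as $B'$. For the other parts, note that each of the four words contains $U$ exactly once, and that two occurrences of $U$ cannot overlap. Thus $\Gamma(W)$ is the sum of the \emph{scores} of the occurrences of $U$ in $W$, where an occurrence receives
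\begin{center}
\begin{tabular}{cl}
$+1$ & if it is preceded by $0$ and followed by $00$ (\emph{type} $A$),\\
$+1$ & if it is followed by $111$ (\emph{type} $B$),\\
$-1$ & if it is preceded by $000$,\\
$-1$ & if it is preceded by $11$ and followed by $1$.
\end{tabular}
\end{center}
The two types exclude each other, so no score exceeds $1$. Call an occurrence \emph{good} if its score is $1$. A good occurrence has one of the two types and meets neither negative condition. Part (b) follows from the next lemma.

\begin{lemma}\label{lemma:sparse}
A cyclic word with $t$ good occurrences of $U$ has length greater than $7t$.
\end{lemma}

\begin{proof}
Assume $t \geq 1$. Consider two consecutive good occurrences in the periodic extension of the word, and let $s$ be the word between them.

Suppose the first has type $A$. Since $U$ begins with $1$, the word $s$ begins with $00$. If $s$ is $00$ or $000$, then the second occurrence is preceded by $000$, because $U$ ends with $0$. So either $|s| \geq 4$, or $s = 001$ and the second occurrence has type $B$.

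Suppose the first has type $B$. Since $U$ begins with $10$, either $s = 11$ or $s$ begins with $111$. If $s$ is $11$ or $111$, then the second occurrence is preceded by $11$. It must then have type $B$, so it is followed by $1$ and is not good. Hence $|s| \geq 4$.

The starting points of the two occurrences are therefore at least $7$ apart, with equality only if type $A$ is followed by type $B$. This cannot happen for all $t$ consecutive pairs around the cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}(c)]
Let $y$ have length $7$, and suppose first that $y$ does not contain $U$. Take
\[
W = \begin{cases} U\,0\,y\,10 & \text{if $y$ begins with $0$},\\ U\,11\,y\,c & \text{if $y$ begins with $1$},\end{cases}
\]
where $c$ is the letter different from the last letter of $y$. The displayed occurrence of $U$ is good. There is no other occurrence, because any $1$ after the displayed $U$ that is followed by $000$ would lie in $y$ together with these three zeros. So $\Gamma(W) = 1$.

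Now suppose that $y = \ell\,U\,r$, where $|\ell| + |r| = 3$. We abbreviate this word by $\ell|r$. Assume that $\ell \neq 000$ and that one of the following holds.
\begin{itemize}
\item The word $r$ contains no $0$, and $\ell$ does not end with $11$.
\item The word $r$ has no $1$ in its first two positions, and $\ell$ does not end with $1$.
\end{itemize}
Then we can extend $\ell$ to the left and $r$ to the right, to words $\ell'$ and $r'$ of length $3$, so that $U$ is good in $\ell'\,U\,r'$. The cyclic word $W = \ell'\,U\,r'\,1111$ has no other occurrence of $U$, so $\Gamma(W) = 1$.

This accounts for $16$ of the $32$ words $\ell|r$. The other $16$ are listed in the table below, each beside a pair $s,t$ for which it occurs around the second $U$ of $W = U\,s\,U\,t$.
\[
\begin{array}{ll|l@{\qquad\qquad}ll|l}
s & t & \text{words covered} & s & t & \text{words covered}\\ \hline
00 & 0010 & 000| & 001 & 100 & 1|10,\ \ |100\\
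11 & 0010 & 011|,\ \ 11|0,\ \ 1|00 & 001 & 110 & |110\\
111 & 010 & 111|,\ \ 1|01,\ \ |010 & 1110 & 01 & 0|01,\ \ |011\\
11 & 1110 & 11|1 & 1110 & 10 & 0|10,\ \ |101\\
001 & 010 & 01|0 & & &
\end{array}
\]
In each of these nine words $W$ there are exactly two occurrences of $U$. The first has score $1$ and the second has score $0$. For example, in $W = U\,00\,U\,0010$ the first $U$ is preceded by $010$ and followed by $001$, so it is good. The second is preceded by $000$ and followed by $001$, so its score is $1 - 1 = 0$.
\end{proof}

\section{Proof of disconnectedness}\label{sec:proof}

To use Theorem \ref{thm:seven} we need a collection of classes in which rotations can be chosen without regard to the rest of the de Bruijn graph.

A \emph{template} is a sequence $T = (T_i)_{i \in \Z}$ of nonempty subsets of $\Sigma$ with $T_{i+k} = T_i$. A finite or bi-infinite word $x$ \emph{fits $T$ at $s$} if $x_j \in T_{s+j}$ for every index $j$, where finite words are indexed from $0$. It \emph{fits} $T$ if it does so at some $s$. If a $k$-mer fits $T$ then so do its rotations, and we say that its class fits $T$. For a divisor $L$ of $k$, we say that $T$ has \emph{phase} $L$ if $T_{i+L} = T_i$ for all $i$ and no $k$-mer fits $T$ at two positions that are incongruent modulo $L$.

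We call $T$ \emph{free} if there is a set $M_0 \subseteq \Sigma^k$ such that
\begin{itemize}
\item $M_0$ has one word in each class that does not fit $T$, and no other words;
\item every periodic bi-infinite word with no factor in $M_0$ fits $T$.
\end{itemize}
For example, the template with every $T_i = \Sigma$ is free and has phase $1$.

A \emph{frame} is a template of phase $k$ in which each $T_i$ is either a single letter or the set $\{0,1\}$. The indices $0 \leq i < k$ with $T_i = \{0,1\}$ are its \emph{holes}, and a $k$-mer that fits it at $0$ is a \emph{filling}.

\begin{thm}\label{thm:frame}
If there is a free frame with $N \geq 14$ holes, then $G(\sigma,k)$ has at least $2^{2^{N-14}}$ components.
\end{thm}

\begin{proof}
Let $T$ be the frame, with $M_0$ as above. Divide the holes, in order, into seven \emph{groups}, the first with $N-12$ holes and the others with two each. Fix a function $\varphi : \{0,1\}^{N-14} \to \{0,1\}$. If the letters in a group read $a\,w\,b$, where $a$ and $b$ are single letters, define the \emph{value} of the group to be $a + \varphi(w) + b$ modulo $2$ for the first group, and $a + b$ modulo $2$ for the others. Changing the first letter of a group changes its value, and so does changing the last. If $Z$ is a cyclic concatenation of $n$ fillings, let $\pi_\varphi(Z)$ be the cyclic binary word of length $7n$ formed by the values of its groups.

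We begin by constructing an MDS $M_\varphi$ such that
\begin{equation}\label{eq:hit}
H_{M_\varphi}(Z) = n - \Gamma(\pi_\varphi(Z))
\end{equation}
for every cyclic concatenation $Z$ of $n$ fillings. Form a directed graph whose vertices are the pairs $(i,f)$, where $i \in \Z/k\Z$ and $f \in \Sigma^{k-1}$ fits $T$ at $i$. A $k$-mer $u$ that fits $T$ at $i$ gives an arc from $(i,u_0 \cdots u_{k-2})$ to $(i+1,u_1 \cdots u_{k-1})$. Since $T$ has phase $k$, each $k$-mer that fits $T$ gives exactly one arc. The graph is strongly connected, and its closed walks are the cyclic concatenations of fillings.

Give the arc $u$ a weight $\wt(u)$ as follows. Start with $1$ if $i = 0$, and with $0$ otherwise. If $i$ is the first hole of a group, then $u$ contains seven complete groups. In that case subtract $\gamma(y)$, where $y$ lists their values in the order in which they occur in $u$. The total weight of a closed walk $Z$ is then the right side of \eqref{eq:hit}. By Theorem \ref{thm:seven}, it is at least $1$, and it equals $1$ when $n = 1$.

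Let $d(v)$ be the least weight of a walk from a fixed vertex to $v$. For an arc $u$ from $v$ to $v'$, put $\wt'(u) = \wt(u) + d(v) - d(v')$. The new weights are nonnegative integers, and they have the same totals on closed walks as the old ones. Hence exactly one rotation of each filling has new weight $1$, and the others have new weight $0$. Let $M_\varphi$ consist of these rotations together with $M_0$. It has one word in each class. No factor of a concatenation of fillings lies in $M_0$, so \eqref{eq:hit} holds. Every other periodic word has a factor in $M_0$, so $M_\varphi$ is an MDS.

Next, let $\Ss_\varphi$ be the set of cyclic concatenations $Z$ of two fillings with $\Gamma(\pi_\varphi(Z)) = 1$. By \eqref{eq:hit}, these all have hitting number $1$. We claim that $\Ss_\varphi$ is reversible. If $afb$ is a factor of a member and $a \neq b$, then $a$ and $b$ occupy the same hole of consecutive fillings, so $bfa$ also fits $T$ with both of its end letters in that hole. It is therefore enough to show that any word of length $k+1$ of this kind is a factor of a member of $\Ss_\varphi$.

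Write the word into a cyclic arrangement of two empty copies of the frame, which has fourteen groups. The word fills six consecutive groups completely. It also fills the group just before them from the given hole onward, and the group just after them up to the given hole. Suppose the hole is not the last one of its group. Complete the earlier of these two groups arbitrarily. Now seven consecutive groups are filled, and their values form a word $y$. By Theorem \ref{thm:seven}(c), $y$ extends to a cyclic word $W$ of length $14$ with $\Gamma(W) = 1$. Each of the other seven groups still has its last hole empty, so we can fill them in such a way that $\pi_\varphi(Z) = W$. If instead the hole is the last one of its group, then it is not the first. The later group is already complete, and we argue in the same way using the first holes of the seven remaining groups. This proves the claim, so $\Ss_\varphi$ is frozen for $M_\varphi$.

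Finally, let $\varphi \neq \varphi'$, and choose $w$ with $\varphi(w) \neq \varphi'(w)$. The cyclic words
\[
W = 10\underline{0}011111\underline{1}1110, \qquad W' = 10\underline{1}011111\underline{0}1110
\]
differ only in the two underlined positions, which are $7$ apart. We have $\Gamma(W) = 1$, while $\Gamma(W') = 0$ because $W'$ does not contain $U$. Choose $Z$ with $\pi_\varphi(Z) = W$ so that the underlined letters come from the first groups of its two fillings, and so that both of these groups have middle part $w$. Then $\pi_{\varphi'}(Z) = W'$. Thus $Z \in \Ss_\varphi$ but $H_{M_{\varphi'}}(Z) = 2$. By Lemma \ref{lemma:frozen}, the sets $M_\varphi$ and $M_{\varphi'}$ lie in different components. There are $2^{2^{N-14}}$ choices of $\varphi$.
\end{proof}

It remains to find free frames. Mykkeltveit's argument \cite{mykkeltveit} places the letters of a $k$-mer at the $k$th roots of unity, and it leaves the choice of rotation open when the resulting sum is zero. By varying the weights of the letters, we can make this sum vanish on every filling of a frame. Let $\omega = e^{2\pi \mathrm{i}/k}$.

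\begin{lemma}\label{lemma:fourier}
Let $k \geq 3$, and let $T$ be a free template of phase $L$. Let $g_i : T_i \to \R$ be functions with $g_{i+L} = g_i$. Let $b_i \in g_i(T_i)$ be numbers with $b_{i+k} = b_i$ and $\sum_{i=0}^{k-1} b_i \omega^i = 0$. Then the template $T'$ given by
\[
T'_i = \{ a \in T_i : g_i(a) = b_i \}
\]
is free.
\end{lemma}

\begin{proof}
For a $k$-mer $u$ that fits $T$ at $s$, put
\[
z(u) = \sum_{j=0}^{k-1} g_{s+j}(u_j)\, \omega^j .
\]
This does not depend on the choice of $s$, since $T$ has phase $L$. Moving the first letter of $u$ to the end multiplies $z(u)$ by $\omega^{-1}$. If $u$ fits $T'$ then $z(u) = 0$.

Fix an MDS $M^*$. We enlarge the set $M_0$ belonging to $T$ by one word from each class that fits $T$ but not $T'$. If $z = 0$ on the class, we take its member in $M^*$. Otherwise we take the rotation $u$ with
\begin{equation}\label{eq:cross}
\Imm (\omega z(u)) \leq 0 < \Imm z(u).
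\end{equation}
There is exactly one such rotation, since $\Imm(\omega^{-t} z)$ is positive on a nonempty proper arc of residues $t$ modulo $k$ when $z \neq 0$.

Let $x$ be a periodic word with no factor in the enlarged set. Then $x$ fits $T$, and after shifting we may assume that it does so at $0$. Write $a_t = g_t(x_t)$ and $u^t = x_t \cdots x_{t+k-1}$, and let
\[
y_t = \Imm z(u^t) = \sum_{j=1}^{k-1} a_{t+j} \sin(2\pi j/k).
\]
Then $\Imm(\omega z(u^t)) = y_{t-1}$. The sequence $y_t$ is periodic with mean zero, because the sines sum to zero. If it were not identically zero, we would have $y_{t-1} \leq 0 < y_t$ for some $t$, and $u^t$ would be one of the words chosen by \eqref{eq:cross}. So all $y_t$ vanish, and hence $z(u^t) = 0$ for all $t$. Since
\[
\omega z(u^{t+1}) - z(u^t) = a_{t+k} - a_t,
\]
the sequence $a_t$ has period $k$.

Some $u^t$ lies in $M^*$. It was not chosen, so it fits $T'$ at some $s$, and $s \equiv t \pmod L$. Then $a_{t+j} = b_{s+j}$ for $0 \leq j < k$, and by periodicity for all $j \in \Z$. This means that $x$ fits $T'$.
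\end{proof}

\begin{corollary}\label{cor:dna}
If $\sigma \geq 4$ and $k \geq 17$, then $G(\sigma,k)$ has at least $2^{2^{k-17}}$ components.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemma:fourier} to the template with every $T_i = \Sigma$, using the single function $g$ given by
\[
g(0) = g(1) = 0, \qquad g(2) = 1, \qquad g(3) = -2\cos(2\pi/k), \qquad g(a) = 2 \text{ for } a \geq 4.
\]
Let $b_0 = g(3)$ and $b_1 = b_{-1} = 1$, with $b_i = 0$ for the other residues modulo $k$. Then $\sum b_i \omega^i = 0$. The resulting free template has $T'_0 = \{3\}$ and $T'_1 = T'_{-1} = \{2\}$, and its other $k-3$ entries are $\{0,1\}$. It has phase $k$ because the letter $3$ occurs only once. So it is a free frame with $k-3$ holes, and Theorem \ref{thm:frame} applies.
\end{proof}

\section{The binary case}\label{sec:binary}

The proof of Corollary \ref{cor:dna} gives the letters $0$ and $1$ the same weight, so it needs other letters to mark out the frame. With only two letters, the holes have to be recognized from their surroundings. We do this by changing the construction of \cite{chp} so that it ignores certain letters. Throughout this section $k \geq 8$, and words are binary unless we say otherwise.

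Let $x$ be a bi-infinite word. Call a position $t$ a \emph{slot} of $x$ if $x_{t-3} \cdots x_{t+1}$ has the form $001{*}1$, where $*$ is either letter. Two factors of this form cannot overlap, so changing letters at slots does not change the set of slots. Let $\overline{x}$ be the word obtained by writing $1$ in every slot. The words $x$ and $\overline{x}$ have the same occurrences of $00$.

Call a periodic word \emph{short} if it has a period that is a proper divisor of $k$. Call the class of a $k$-mer \emph{short} if $\overline{Y}$ is short, where $Y$ is the bi-infinite word obtained by repeating the $k$-mer. The main step is the following fact.

\begin{thm}\label{thm:slots}
There is a set $M_1$, consisting of one word from each binary class that is not short, with the following property. If $x$ is a periodic binary word and $\overline{x}$ is not short, then $x$ has a factor in $M_1$.
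\end{thm}

We recall what we need about Lyndon words; see \cite{duval, lothaire}. Write $s \gg t$ if the words $s$ and $t$ differ at some position, and $s$ has the larger letter at the first such position. A nonempty word $\lambda$ is \emph{Lyndon} if $s \gg \lambda$ for every nonempty proper suffix $s$ of $\lambda$. A Lyndon word has no period smaller than its length, and a word that is not a proper power has exactly one Lyndon rotation. A binary Lyndon word of length at least $2$ begins with $0$ and ends with $1$. We also use two standard facts.
\begin{enumerate}[(D1)]
\item If a right-infinite word is lexicographically at most each of its suffixes, then each of its nonempty prefixes has the form $\mu^j \mu'$, where $\mu$ is Lyndon, $j \geq 1$, and $\mu'$ is a proper prefix of $\mu$.
\item If $\mu$ is Lyndon, $\mu' 0$ is a prefix of $\mu$ and $j \geq 1$, then $\mu^j \mu' 1$ is Lyndon.
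\end{enumerate}

A \emph{root} of a word $w$ is a Lyndon word $\lambda$ of length at most $k$ such that $\lambda^{\lfloor k/|\lambda| \rfloor}$ is a prefix of $w$. This power always has length greater than $k/2$. A Lyndon word $m$ of length $k$ is a root of itself, and we define its \emph{head} to be $\lambda^{\lfloor k/|\lambda| \rfloor}$, where $\lambda$ is its shortest root. The set of \cite{chp} is obtained by rotating each such $m$ until its head comes last. The next lemma is essentially the argument of \cite{chp}, in the form that we need.

\begin{lemma}\label{lemma:lyndon}
Let $v$ be a periodic bi-infinite word that is not short. After shifting $v$, there is a Lyndon word $\lambda$ with $2 \leq |\lambda| \leq k$ and $v_0 \cdots v_{e-1} = \lambda^i$, where $i = \lfloor k/|\lambda| \rfloor$ and $e = i|\lambda|$, such that the following hold.
\begin{enumerate}[(a)]
\item Every nonempty suffix $s$ of $u = v_{e-k} \cdots v_{-1}$ satisfies $s \gg \lambda$.
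\item If $u'$ has length $k-e$ and every nonempty suffix $s$ of $u'$ satisfies $s \gg \lambda$, then $\lambda^i u'$ is a Lyndon word with head $\lambda^i$.
\item If $v$ contains $00$, then $\lambda$ begins with $00$.
\item We have $v_{-1} = 1$, unless $\lambda = 0^{k-1}1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the lexicographically least right-infinite suffix of $v$. By (D1), $X$ has a root. Let $\mu$ be its shortest root, and put $j = \lfloor k/|\mu| \rfloor$.

\emph{Case 1: $|\mu|$ is not a proper divisor of $k$.} Let $\lambda = \mu$, and put position $0$ at the start of $X$. If $s$ is a nonempty suffix of $u$, then $|s| < |\lambda|$ and $sX \geq X$. So either $s \gg \lambda$, or $\lambda = ss'$ for a nonempty proper suffix $s'$ of $\lambda$. In the second case $s' \gg \lambda$ gives $X > sX$, a contradiction. This proves (a). Parts (c) and (d) follow from the minimality of $X$, since $v$ is not constant.

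\emph{Case 2: $|\mu|$ is a proper divisor of $k$.} Here $j \geq 2$ and $k = j|\mu|$. Since $v$ is not short, $X$ is not $\mu\mu\mu\cdots$. By minimality, the first place where these two words differ has a $1$ in $X$. Thus $X$ begins with $\mu^q \mu' 1$, where $q \geq j$ and $\mu' 0$ is a prefix of $\mu$. Let $\lambda = \mu^{j-1} \mu' 1$, which is Lyndon by (D2), and put position $0$ at the start of this suffix of $\mu^q \mu' 1$. We have $k/2 < |\lambda| \leq k$, so $i = 1$. A copy of $\mu$ ends at position $-1$, and $|u| < |\mu|$. So $u$ is a proper suffix of $\mu$, which gives (a). The first two letters of $\lambda$ are those of $X$, which gives (c). Finally, $\mu$ ends with $1$ unless $\mu = 0$, and in that case $\lambda = 0^{k-1}1$. This gives (d).

We now prove (b). In both cases $u'$ is nonempty if $i \geq 2$. A nonempty proper suffix of $\lambda^i u'$ begins with a nonempty proper suffix of $\lambda$, or is $\lambda^l u'$ with $1 \leq l < i$, or is a suffix of $u'$. Each of these is $\gg \lambda^i u'$, so this word is Lyndon.

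It has $\lambda$ as a root. Suppose that it has a shorter root $\nu$, and let $p = \nu^{\lfloor k/|\nu| \rfloor}$. Since $\lambda$ does not have period $|\nu|$, the word $p$ is a proper prefix of $\lambda$. In Case 1 this makes $\nu$ a root of $X$, contrary to the choice of $\mu$. In Case 2 the proper prefixes of $\lambda$ are prefixes of $\mu^j$, so $|\nu| \leq |\mu|$. If $\nu = \mu$ then $|p| = k$, which is too long. If $|\nu| < |\mu|$ then $|p| > k - |\nu| > |\mu|$, so $\mu$ has period $|\nu|$, which is impossible.
\end{proof}

We can now define $M_1$. Given a class that is not short, shift its periodic word $Y$ so that $m = \overline{Y}_0 \cdots \overline{Y}_{k-1}$ is Lyndon. Let $e$ be the length of the head of $m$, and put
\begin{equation}\label{eq:cut}
c = \begin{cases} k-1 & \text{if $e = k$ and the head ends with $0011$},\\ e+1 & \text{if $e < k$ and $Y_{e-1} = 0$},\\ e & \text{otherwise}.\end{cases}
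\end{equation}
The word of this class in $M_1$ is $Y_{c-k} \cdots Y_{c-1}$. For example, if $k = 9$ and $Y_0 \cdots Y_8 = 001010111$, then $m = 001110111$ has head $00111$. So $c = e = 5$, and we choose $011100101$. The first two lines of \eqref{eq:cut} deal with a head that may end at a slot.

\begin{proof}[Proof of Theorem \ref{thm:slots}]
Apply Lemma \ref{lemma:lyndon} to $v = \overline{x}$, shifting $x$ along with $v$. Define $c$ by \eqref{eq:cut}, with $\lambda^i$ in place of the head and $x_{e-1}$ in place of $Y_{e-1}$. Let $Y$ be the word of period $k$ that agrees with $x$ at positions $c-k, \ldots, c-1$. We claim that
\begin{equation}\label{eq:claim}
\overline{Y}_0 \cdots \overline{Y}_{k-1} = \lambda^i u'
\end{equation}
for a word $u'$ as in part (b) of the lemma. Given this, $\lambda^i u'$ is Lyndon with head $\lambda^i$, so the class of $Y$ is not short. Also $Y_{e-1} = x_{e-1}$ if $e < k$. Hence \eqref{eq:cut} assigns the same value of $c$ to $Y$, and $x_{c-k} \cdots x_{c-1} \in M_1$.

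To prove \eqref{eq:claim}, we first reduce to the situation where
\begin{equation}\label{eq:reduced}
c \in \{e, e+1\}, \qquad c \leq k, \qquad x_{c-1} = 1.
\end{equation}
Note that $v_{e-1} = 1$. So if $x_{e-1} = 0$, then $e-1$ is a slot, $x_e = 1$, and $\lambda^i$ ends with $0011$. (Here we use $e > k/2 \geq 4$.) This gives \eqref{eq:reduced} in the second and third cases of \eqref{eq:cut}. In the first case $v_{-1} = 1$ by (d), and $-1$ is not a slot because $v_0 = 0$. So $x_{-1} = 1$, and hence $Y_{k-1} = 1$. Set the single letter $x_{k-1}$ equal to $1$, which does not change $\overline{x}$. Now $Y$ agrees with $x$ at positions $0, \ldots, k-1$, so in proving \eqref{eq:claim} we may take $c = k$. The periodicity of $x$ will not be used again.

Let $I = \{c-k, \ldots, c-1\}$, which contains $0$. Suppose that $\overline{Y}$ and $v$ differ somewhere in $I$, and let $t$ be the last position in $I$ where they do. Then $x_t = 0$, and $t$ is a slot of exactly one of $x$ and $Y$. So the interval from $t-3$ to $t+1$ is not contained in $I$. Since $x_{c-1} = 1$ we have $t+1 \in I$, and the interval must extend beyond the left end of $I$. It follows that $x_{c-k} \cdots x_{t+1}$ is one of
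\begin{equation}\label{eq:start}
01, \qquad 101, \qquad 0101.
\end{equation}
One of $x$ and $Y$ has a slot and so contains $00$. If $Y$ contains $00$ then so does $x$, because $Y_{c-1} = 1$. By (c), $\lambda$ begins with $00$. The words \eqref{eq:start} end with $1$ and do not contain $00$, so $t+1 < 0$.

Whether or not such a position $t$ exists, we conclude that $\overline{Y}_0 \cdots \overline{Y}_{e-1} = \lambda^i$. Let $u' = \overline{Y}_e \cdots \overline{Y}_{k-1}$, which by periodicity is $\overline{Y}_{e-k} \cdots \overline{Y}_{-1}$. Consider its suffix $s$ starting at a position $p$ with $e-k \leq p < 0$.
\begin{itemize}
\item If $p \notin I$, then $c = e+1$ and $p = e-k$. So $s$ begins with $Y_{c-1} = 1$, while $\lambda$ begins with $0$.
\item If $p \in I$, $t$ exists and $p \leq t$, then \eqref{eq:start} shows that $s$ begins with $1$ or $01$, while $\lambda$ begins with $00$.
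\item Otherwise $s$ is a suffix of $u$, and (a) applies.
\end{itemize}
In each case $s \gg \lambda$, which proves \eqref{eq:claim}.
\end{proof}

With Theorem \ref{thm:slots} available, we can build a free frame on the letters $0$ and $1$ whenever $k$ has a large proper divisor.

\begin{thm}\label{thm:binary}
Let $\sigma \geq 2$ and $k = rL$ for integers $r \geq 2$ and $L$. Suppose that
\[
N = r\left(\lfloor (L-1)/5 \rfloor - 3\right) \geq 14.
\]
Then $G(\sigma,k)$ has at least $2^{2^{N-14}}$ components. In particular, it is disconnected if $k \geq 102$ is even or if $k \geq 531$ is composite.
\end{thm}

\begin{proof}
The template with every entry equal to $\{0,1\}$ is free. This follows from Lemma \ref{lemma:fourier}, applied to the template with every entry $\Sigma$, if we give weight $0$ to the letters $0$ and $1$, give weight $1$ to all other letters, and take every $b_i = 0$. So there is a set $M_0$, with one word from each class that is not binary, such that every periodic word with no factor in $M_0$ is binary.

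Let $q = \lfloor (L-1)/5 \rfloor$, so that $q \geq 4$. Let $T$ be the template obtained by repeating
\[
(001{*}1)^q \, 1^{L-5q},
\]
where $*$ stands for $\{0,1\}$. Let $p$ be the periodic word obtained by writing $1$ for each $*$. Its slots are exactly the starred positions, so a binary word $x$ fits $T$ if and only if $\overline{x}$ is a shift of $p$. The least period of $p$ is $L$, since $p$ has just one run of more than three $1$s in each block of length $L$. Thus $T$ has phase $L$, and every class that fits $T$ is short.

We check that $T$ is free. Fix an MDS $M^*$. Take $M_0$, the set $M_1$ of Theorem \ref{thm:slots}, and the member of $M^*$ in each short binary class that does not fit $T$. Together these give one word from each class that does not fit $T$. Let $x$ be a periodic word with none of them as a factor. Then $x$ is binary and $\overline{x}$ is short, so $\overline{x}$ has period $k$. Choose a factor of $x$ that lies in $M^*$, and let $Y$ be its periodic extension, placed in the same positions. The word $Y$ differs from $\overline{x}$ only at slots, so $\overline{Y} = \overline{x}$ and the class of the factor is short. Since the factor was not chosen, its class fits $T$. Hence $\overline{x}$ is a shift of $p$, and $x$ fits $T$.

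The first three starred positions are $3$, $8$ and $13$. As $k > 20$, no two of $\omega^3$, $\omega^8$ and $\omega^{13}$ are parallel over $\R$. So there are nonzero real numbers $\beta_3, \beta_8, \beta_{13}$ with
\[
\beta_3 \omega^3 + \beta_8 \omega^8 + \beta_{13} \omega^{13} = 0.
\]
For $j \in \{3,8,13\}$, put $g_i(1) = \beta_j$ when $i \equiv j \pmod L$, and put $b_i = \beta_j$ when $i \equiv j \pmod k$. Let all other values of $g_i$ and $b_i$ be zero. By Lemma \ref{lemma:fourier} the resulting template $T'$ is free. It is obtained from $T$ by fixing the first three starred letters to be $1$ in one of the $r$ blocks and $0$ in the others. So $T'$ has phase $k$, and it is a frame with $r(q-3) = N$ holes. Now apply Theorem \ref{thm:frame}.

If $k \geq 102$ is even, then $r = 2$ gives $N \geq 14$. If $k$ is composite, we can take $r \leq \sqrt{k}$, and then $N \geq k/5 - 4\sqrt{k}$. This is at least $14$ when $k \geq 531$.
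\end{proof}

\section{Remaining questions}\label{sec:end}

Theorem \ref{thm:frame} makes no assumption on $k$ beyond the existence of a free frame. We needed $k$ to be composite only to find such a frame over a small alphabet, where we passed through a template of phase $L < k$.

\begin{question}
Is $G(2,k)$ disconnected for all large primes $k$? Is $G(3,k)$?
\end{question}

The bounds $17$ and $102$ come from using seven groups of at least two holes each, and we have no reason to think they are best possible. For the binary alphabet there is a wide gap between our first example and the range $k \leq 7$ that was searched in \cite{mdk}.

\begin{question}
What is the least $k$ for which $G(2,k)$ is disconnected? Are the sets of Mykkeltveit and of Champarnaud, Hansel and Perrin always in the same component?
\end{question}

Conjecture 2 of \cite{mdk} asserts that an equivalence class of MDSs under F-moves is determined by the list of I-moves that are valid for some member of it. Our sets $M_\varphi$ do not settle this, because we have no control over the I-moves that involve classes outside the frame. It would also be useful, for the enumeration problem of \cite{mdk}, to know whether a larger family of local moves can connect all MDSs. Lemma \ref{lemma:frozen} shows that one such move would have to alter the hitting numbers of a frozen family, which none of the F-moves and I-moves can do.

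\begin{thebibliography}{9}

\bibitem{chp}
J.-M. Champarnaud, G. Hansel and D. Perrin.
Unavoidable sets of constant length.
\emph{Internat. J. Algebra Comput.}, 14:241--251, 2004.

\bibitem{duval}
J.-P. Duval.
Factorizing words over an ordered alphabet.
\emph{J. Algorithms}, 4:363--381, 1983.

\bibitem{fredricksen}
H. Fredricksen.
A new look at the de Bruijn graph.
\emph{Discrete Appl. Math.}, 37/38:193--203, 1992.

\bibitem{golomb}
S. W. Golomb.
\emph{Shift Register Sequences}.
Holden-Day, San Francisco, 1967.

\bibitem{lothaire}
M. Lothaire.
\emph{Combinatorics on Words}.
Cambridge University Press, 1997.

\bibitem{mdk}
G. Mar\c{c}ais, D. DeBlasio and C. Kingsford.
Sketching methods with small window guarantee using minimum decycling sets.
\emph{J. Comput. Biol.}, 31, 2024. arXiv:2311.03592.

\bibitem{mykkeltveit}
J. Mykkeltveit.
A proof of Golomb's conjecture for the de Bruijn graph.
\emph{J. Combin. Theory Ser. B}, 13:40--45, 1972.

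\bibitem{orenstein}
Y. Orenstein, D. Pellow, G. Mar\c{c}ais, R. Shamir and C. Kingsford.
Designing small universal $k$-mer hitting sets for improved analysis of high-throughput sequencing.
\emph{PLoS Comput. Biol.}, 13:e1005777, 2017.

\bibitem{pellow}
D. Pellow, L. Pu, B. Ekim, L. Kotlar, B. Berger, R. Shamir and Y. Orenstein.
Efficient minimizer orders for large values of $k$ using minimum decycling sets.
\emph{Genome Res.}, 33:1154--1161, 2023.

\end{thebibliography}

\end{document}
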